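\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FH}{\mathrm{FH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}

\title[Cofree objects and injective envelopes]{Cofree objects and injective envelopes with quantum symmetry}
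\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hataishi and Yamashita that unital Yetter--Drinfeld C$^*$-algebras and centrally pointed bimodule categories have injective envelopes.
In both cases the envelope is a retract of a cofree object, whose injectivity is just Arveson's classical extension theorem.
The method also covers non-rigid tensor categories and continuous actions of locally compact quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of injective envelopes for Yetter--Drinfeld C$^*$-algebras and for bimodule categories over C$^*$-tensor categories.
Both results are due to Hataishi and Yamashita~\cite{HY}.
Our aim is to deduce them directly from the non-equivariant theory of completely positive maps.

Building on work of Arveson~\cite{Arv} and of Choi and Effros~\cite{CE}, Hamana constructed injective envelopes for operator systems, and then for actions of discrete groups and of Hopf--von Neumann algebras~\cite{Ham79,Ham85,Ham11}.
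The equivariant theory gained new prominence when Kalantar and Kennedy applied it to C$^*$-simplicity~\cite{KK}.
Quantum versions followed.
The envelope of $\C$ was constructed for discrete quantum groups in~\cite{KKSV} and for Drinfeld doubles in~\cite{HHN}, and general envelopes in~\cite{HY,DRH}.

These constructions cut the envelope out of an ambient injective object by a minimal idempotent.
Finding the idempotent now takes a few lines~\cite{Sin,Mar,HHN}, so the work lies in the ambient object.
For a discrete group $\Gamma$ this is also easy, because $\ell^\infty(\Gamma,\cB(H))$ is \emph{cofree}: equivariant unital completely positive (ucp) maps into it are the same as arbitrary ucp maps into $\cB(H)$.

The known route is longer in the quantum setting.
For Yetter--Drinfeld algebras one chooses a covariant representation, defines a von Neumann algebraic action on $\cB(H)\mathbin{\bar\otimes}\ell^\infty(\hat G)$, and passes to its regular part.
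Injectivity then comes from the $G$-equivariance of Poisson integrals and an equivariant Arveson theorem proved by averaging~\cite[Proposition~2.5 and Lemma~2.10]{HHN}.
For categories one uses the Gelfand--Naimark theorem of Jones and Penneys~\cite{JP} and a categorical Arveson theorem.
The latter is obtained in~\cite[Section~4]{HY} through Choi matrices, trace-preserving expectations and finite dimensional approximation.
We replace all of these steps by writing down cofree objects.

The paper is arranged as follows.
Section~\ref{sec:prelim} recalls the classical results we use, and proves that cofree objects give envelopes.
Section~\ref{sec:YD} treats algebras.

\begin{theoremAlph}[Theorem~\ref{thm:YD}; {\cite[Theorem~3.6]{HY}}]\label{thmA}
Let $G$ be a compact quantum group.
Injective envelopes exist in the category of continuous unital Yetter--Drinfeld $G$-C$^*$-algebras and equivariant ucp maps.
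\end{theoremAlph}

The obstacle to imitating the case of discrete groups is that the counit may be unbounded on the reduced algebra $C(G)$, so that $C(G)\otimes D$ need not be cofree over $D$.
The algebra $D\oplus(C(G)\otimes D)$ is always cofree, but its coaction is not injective.
We therefore drop injectivity and continuity from the definition of a coaction, and form the envelope in this larger category.
Both properties return at the end, because the coaction of the envelope has an equivariant left inverse.

Section~\ref{sec:cat} treats categories.
Here the cofree object consists of natural families of Hilbert space operators, and duals play no role.

\begin{theoremAlph}[Theorem~\ref{thm:cat}; {\cite[Theorems~4.13 and~5.16]{HY}} for rigid $\cC$]\label{thmB}
Let $\cC$ be a small C$^*$-tensor category.
Centrally pointed $\cC$-bimodule categories and pointed cyclic $\cC$-module categories have injective envelopes.
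\end{theoremAlph}

The rest of the paper is not needed for these two theorems.
In Section~\ref{sec:rigid} we recover the categorical Arveson theorem and the description of boundaries from~\cite{HY} as corollaries.
Appendix~\ref{app:lc} extends Theorem~\ref{thmA} to all locally compact quantum groups, a case left open in~\cite[Remark~3.7]{HY}.

Several ingredients are borrowed.
The overall scheme is Hamana's, the proof of Lemma~\ref{lem:idem} is taken from~\cite{Sin}, and we transfer actions to Choi--Effros products as in~\cite[Section~2]{HHN}.
The algebra $D$ of Section~\ref{sec:YD} and the maps into it are the usual Poisson integrals for $\hat G$ alone, cf.~\cite{KKSV,HHN}.
The extra summand is a C$^*$-algebraic form of the unitization used for operator modules, and left inverses of coactions are a familiar feature of injective objects; see~\cite{DR} for both.
Natural families in one variable appear in~\cite{NY} and in~\cite[Proposition~5.11]{HY}, where they lead from modules to bimodules.
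Our contribution is the detour through degenerate coactions, and the use of natural families in both variables, starting from plain Hilbert spaces.

\section{Preliminaries}\label{sec:prelim}

Tensor products of C$^*$-algebras are minimal, and $[X]$ is the closed linear span of $X$.

\subsection{Completely positive maps}

We use three classical results about unital C$^*$-algebras.
\begin{enumerate}
\item[(C1)] If a ucp map $\phi\colon A\to B$ is multiplicative on a unital C$^*$-subalgebra $C$, then $\phi(cac')=\phi(c)\phi(a)\phi(c')$ for $a\in A$ and $c,c'\in C$~\cite[Theorem~3.18]{Pau}.
\item[(C2)] Every ucp map $A\to\cB(H)$ has a ucp extension along any unital complete isometry $A\to B$~\cite{Arv}.
\item[(C3)] The range $I$ of an idempotent ucp map $E\colon N\to N$ is a C$^*$-algebra with the inherited norm and involution and the product $a\cdot b=E(ab)$.
The inclusion $j\colon I\to N$ and the corestriction $r\colon N\to I$ of $E$ are ucp~\cite{CE}, \cite[Theorem~1.3.13]{BLM}.
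\end{enumerate}

To treat algebras and categories together, fix a small C$^*$-category $\cC$.
A \emph{C$^*$-category over $\cC$} is a C$^*$-category $A$ with the same objects as $\cC$, together with a $*$-functor $\cC\to A$ which is the identity on objects.
A morphism of $\cC$ and its image in $A$ are denoted by the same letter.
For Theorem~\ref{thmA} we only need $\cC=\C$.
Then $A$ is a unital C$^*$-algebra, an embedding is a unital complete isometry, $K$ below is a Hilbert space, and the rest of this subsection can be skipped.

For a finite tuple of objects $F=(V_1,\dots,V_n)$, with repetitions allowed, the matrices with $(i,k)$-entry in $A(V_k,V_i)$ form a unital C$^*$-algebra $A_F$.
A \emph{ucp map} $\phi\colon A\to B$ is a family of linear maps $A(V,W)\to B(V,W)$ which fixes the morphisms of $\cC$ and induces positive maps $A_F\to B_F$ for all $F$.
It is an \emph{embedding} if all the induced maps are isometric, and a \emph{homomorphism} if it preserves composition.
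A faithful homomorphism is an embedding.

A $*$-functor $K\colon\cC\to\Hilb$ defines a C$^*$-category $\cB(K)$ over $\cC$, with morphism spaces $\cB(K(V),K(W))$.
By the Gelfand--Naimark theorem~\cite[Proposition~1.14]{GLR}, every $A$ has a faithful $*$-functor to $\Hilb$, that is, a faithful homomorphism into some $\cB(K)$.
By Tychonoff's theorem, the ucp maps $A\to\cB(K)$ form a compact convex set in the topology of pointwise weak$^*$ convergence.

The three classical results carry over.
Applying (C1) to the algebras $A_F$ gives
\begin{equation}\label{eq:bimod}
\phi(sTt)=s\phi(T)t
\end{equation}
for every ucp map $\phi$ and morphisms $s,t$ of $\cC$.
Applying (C3) to them shows that (C3) holds verbatim for C$^*$-categories over $\cC$.
Finally, a ucp map $A\to\cB(K)$ extends along any embedding $A\to B$.
Indeed, for each finite set of objects $F$, (C2) gives an extension $B_F\to\cB(\bigoplus_{V\in F}K(V))$, which acts entrywise by (C1).
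A pointwise weak$^*$ cluster point of these maps, as $F$ increases, is the required extension.

\subsection{Cofree objects}

Let $\fK$ be a category whose objects are C$^*$-categories over $\cC$ with additional structure, and whose morphisms are certain ucp maps.

\begin{definition}
An object $I$ is \emph{injective} if every morphism $B\to I$ extends along every embedding $B\to B'$ in $\fK$.
An \emph{injective envelope} of $A$ is an embedding $\kappa\colon A\to I$ in $\fK$, with $I$ injective, which is
\begin{itemize}
\item \emph{essential}: a morphism $\psi\colon I\to B$ is an embedding if and only if $\psi\kappa$ is one; and
\item \emph{rigid}: the identity is the only morphism $\psi\colon I\to I$ with $\psi\kappa=\kappa$.
\end{itemize}
\end{definition}

The definitions in~\cite{HY} ask for essentiality in the case of algebras and for rigidity in the case of categories.
We obtain both.

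\begin{definition}
An object $N$, with a ucp map $e\colon N\to\cB(K)$, is \emph{cofree on $K$} if for every object $B$ and every ucp map $\theta\colon B\to\cB(K)$ there is a unique morphism $\theta^\sharp\colon B\to N$ with $e\theta^\sharp=\theta$, and $\theta^\sharp$ is a homomorphism whenever $\theta$ is.
\end{definition}

The next lemma goes back to~\cite[Theorem~II.4.3]{BJM}; see also~\cite{Mar}.
The proof is the one attributed to Kennedy in~\cite[Lemma~4]{Sin}.

\begin{lemma}\label{lem:idem}
Let $\cS$ be a compact convex subset of a locally convex space, with a monoid structure such that $x\mapsto xy$ is continuous and affine for every $y$.
Then there is $E\in\cS$ with $E\psi E=E$ for all $\psi\in\cS$.
In particular $E^2=E$.
\end{lemma}

\begin{proof}
Compactness and Zorn's lemma give a minimal nonempty closed left ideal $L$.
By minimality $L=\cS x$ for every $x\in L$, so $L$ is convex.
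Given $y\in L$, the Markov--Kakutani theorem provides $x_0\in L$ with $x_0y=x_0$.
As $L=\cS x_0$, we get $xy=x$ for all $x\in L$.
Now take any $E\in L$, and put $x=E$ and $y=\psi E$.
\end{proof}

\begin{proposition}\label{prop:env}
Assume that
\begin{enumerate}
\item[(a)] $\fK$ has a cofree object on every $K$;
\item[(b)] the range of any idempotent morphism, with the product from \textup{(C3)}, can be made an object of $\fK$ so that $j$ and $r$ are morphisms.
\end{enumerate}
Then cofree objects are injective, and every object $A$ has an injective envelope $\kappa\colon A\to I$ in which $\kappa$ is a homomorphism.
\end{proposition}

\begin{proof}
Let $N$ be cofree, $\psi\colon B\to N$ a morphism, and $\phi\colon B\to B'$ an embedding in $\fK$.
By (C2) there is a ucp map $\theta$ with $\theta\phi=e\psi$.
Uniqueness gives $\theta^\sharp\phi=\psi$, so $N$ is injective.

Choose a faithful homomorphism $\pi\colon A\to\cB(K)$, and let $N$ be cofree on $K$.
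The homomorphism $\iota=\pi^\sharp$ is faithful because $e\iota=\pi$.
Let $\cS$ be the monoid of morphisms $\psi\colon N\to N$ with $\psi\iota=\iota$.
The map $\psi\mapsto e\psi$ identifies $\cS$ with the compact convex set of all ucp maps $\theta\colon N\to\cB(K)$ with $\theta\iota=\pi$.
Right multiplication by $\chi$ becomes $\theta\mapsto\theta\chi$, which is continuous and affine.
So Lemma~\ref{lem:idem} gives an idempotent $E=jr\in\cS$.

Its range $I$ is a retract of $N$, hence injective.
The morphism $\kappa=r\iota$ satisfies $j\kappa=\iota$, so it is a faithful homomorphism for the product of $I$.
If $\psi\colon I\to I$ satisfies $\psi\kappa=\kappa$, then $j\psi r\in\cS$.
Thus $j\psi r=E(j\psi r)E=jr$, and $\psi=\id$.
If $\psi\colon I\to B$ is such that $\psi\kappa$ is an embedding, injectivity gives $\eta\colon B\to I$ with $\eta\psi\kappa=\kappa$.
Then $\eta\psi=\id$, so $\psi$ is an embedding.
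The converse is clear.
\end{proof}

\section{Envelopes of Yetter--Drinfeld algebras}\label{sec:YD}

\subsection{Weak Yetter--Drinfeld algebras}

Let $G$ be a compact quantum group with reduced C$^*$-algebra $C(G)$; see~\cite{NT}.
The dense Hopf $*$-subalgebra $\cO(G)$ is spanned by the coefficients of the unitary representations $v=(v_{ik})\in M_n(\cO(G))$.
These satisfy $\Delta(v_{ik})=\sum_l v_{il}\otimes v_{lk}$ and $S(v_{ik})=v_{ki}^*$.
We use Sweedler's notation.

A \emph{$\hat G$-algebra} is a unital C$^*$-algebra $B$ with a left $\cO(G)$-module structure $\rhd$ such that
\[
\beta_v\colon B\to M_n(B),\qquad b\mapsto(v_{ik}\rhd b)_{i,k},
\]
is a unital $*$-homomorphism for every $v$.
In this case $C(G)\otimes B$ is a $\hat G$-algebra under
\begin{equation}\label{eq:ind}
f\rhd(g\otimes b)=f_{(1)}gS(f_{(3)})\otimes(f_{(2)}\rhd b).
\end{equation}
Indeed, this is a module structure on the algebraic tensor product, and its map $\beta_v$ is $\id\otimes\beta_v$ followed by conjugation with the unitary $(v_{ik}\otimes1)_{i,k}$.
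If $\phi$ is an $\cO(G)$-linear ucp map, then so is $\id\otimes\phi$.

\begin{definition}\label{def:YD}
A \emph{weak Yetter--Drinfeld algebra} is a $\hat G$-algebra $B$ with an $\cO(G)$-linear unital $*$-homomorphism $\alpha\colon B\to C(G)\otimes B$ such that $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$.
A \emph{morphism} is an $\cO(G)$-linear ucp map $\psi$ with $\alpha\psi=(\id\otimes\psi)\alpha$.
We call $B$ a \emph{continuous unital Yetter--Drinfeld $G$-C$^*$-algebra} if in addition
\begin{equation}\label{eq:cont}
\alpha\text{ is injective}\qquad\text{and}\qquad[(C(G)\otimes1)\alpha(B)]=C(G)\otimes B.
\end{equation}
\end{definition}

The last notion is the one used in~\cite{HHN,HY}.
Under~\eqref{eq:cont} the regular elements, those with $\alpha(b)\in\cO(G)\otimes_{\mathrm{alg}}B$, are dense, and on them the $\cO(G)$-linearity of $\alpha$ is the Yetter--Drinfeld identity\footnote{It makes no difference if $\rhd$ is given only on the regular subalgebra, as in~\cite{HY}.
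Let $h$ be the Haar state, $P=(h\otimes\id)\alpha$, and $P'(x)=(\id\otimes h\otimes\id)(v_{12}^*(\id\otimes\alpha)(x)v_{12})$.
Then $P'$ is a faithful ucp map on $M_n(B)$, and $P'\beta_v=\beta_vP$ on regular elements.
As $\beta_v$ is contractive on the fixed point C$^*$-algebra $P(B)$, we get $\|\beta_v(b)\|^2=\lim_k\|P'\beta_v((b^*b)^k)\|^{1/k}\le\|b\|^2$.
So $\rhd$ extends to $B$.}
\[
\alpha(f\rhd b)=f_{(1)}b_{(1)}S(f_{(3)})\otimes(f_{(2)}\rhd b_{(2)}).
\]

For every $\hat G$-algebra $B$, the algebra $C(G)\otimes B$ with $\alpha=\Delta\otimes\id$ is a weak Yetter--Drinfeld algebra, since for $f,g\in\cO(G)$ we have
\begin{equation}\label{eq:Delta}
(\Delta\otimes\id)(f\rhd(g\otimes b))=f_{(1)}g_{(1)}S(f_{(5)})\otimes f_{(2)}g_{(2)}S(f_{(4)})\otimes(f_{(3)}\rhd b)=f\rhd(\Delta(g)\otimes b).
\end{equation}
It satisfies the density condition in~\eqref{eq:cont} because $[(C(G)\otimes1)\Delta(C(G))]=C(G)\otimes C(G)$.

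\subsection{The cofree algebra}

Fix a Hilbert space $H$.
Let $D$ be the space of linear maps $x\colon\cO(G)\to\cB(H)$ for which the matrices $x(v)=(x(v_{ik}))_{i,k}$ are bounded uniformly in $v$.
The coefficients of the irreducible representations form a basis of $\cO(G)$, and every $v$ is unitarily equivalent to a sum of irreducibles.
Hence $D$ is identified with the C$^*$-algebraic product $\prod_{v\in\Irr(G)}M_{\dim v}(\cB(H))$, and each map $x\mapsto x(v)$ is a unital $*$-homomorphism.

Put $(f\rhd x)(g)=x(gf)$.
For representations $v$ and $w$, the block matrix $((w_{ik}\rhd x)(v))_{i,k}$ is $x(v\otimes w)$, up to the order of the indices.
Therefore $f\rhd x\in D$, and $D$ is a $\hat G$-algebra.

Now take the direct sum of $\hat G$-algebras $N=D\oplus(C(G)\otimes D)$, so that
\[
C(G)\otimes N=(C(G)\otimes D)\oplus(C(G)\otimes C(G)\otimes D),
\]
and define
\begin{equation}\label{eq:N}
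\alpha(x,y)=(y,(\Delta\otimes\id)(y)),\qquad e(x,y)=x(1).
\end{equation}

\begin{proposition}\label{prop:YD}
The algebra $N$ is cofree on $H$ in the category of weak Yetter--Drinfeld algebras.
\end{proposition}

\begin{proof}
The map $\alpha$ is a unital $*$-homomorphism, and it is $\cO(G)$-linear by~\eqref{eq:Delta}.
Both $(\Delta\otimes\id)\alpha$ and $(\id\otimes\alpha)\alpha$ send $(x,y)$ to $((\Delta\otimes\id)(y),(\Delta^{(2)}\otimes\id)(y))$, where $\Delta^{(2)}$ is the iterated coproduct.
So $N$ is a weak Yetter--Drinfeld algebra.

Let $B$ be another one, and let $\theta\colon B\to\cB(H)$ be ucp.
Define $\phi(b)(f)=\theta(f\rhd b)$.
Since $\phi(b)(v)=(\id\otimes\theta)\beta_v(b)$, this is a ucp map $\phi\colon B\to D$, and it is $\cO(G)$-linear by construction.
Hence
\[
\theta^\sharp=(\phi,(\id\otimes\phi)\alpha)\colon B\to N
\]
is an $\cO(G)$-linear ucp map with $e\theta^\sharp=\theta$, and it is multiplicative if $\theta$ is.
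By coassociativity in $B$,
\[
\alpha\theta^\sharp=((\id\otimes\phi)\alpha,(\Delta\otimes\phi)\alpha)=(\id\otimes\theta^\sharp)\alpha.
\]

Conversely, let $\psi=(\psi_0,\psi_1)$ be a morphism with $e\psi=\theta$.
Then $\psi_0(b)(f)=(f\rhd\psi_0(b))(1)=\theta(f\rhd b)$, so $\psi_0=\phi$.
The first component of $\alpha\psi=(\id\otimes\psi)\alpha$ reads $\psi_1=(\id\otimes\psi_0)\alpha$.
Thus $\psi=\theta^\sharp$.
\end{proof}

\begin{theorem}\label{thm:YD}
In the category of continuous unital Yetter--Drinfeld $G$-C$^*$-algebras, each object $A$ has an injective envelope $\kappa\colon A\to I$, with $\kappa$ a $*$-homomorphism.
\end{theorem}

\begin{proof}
We first check condition (b) of Proposition~\ref{prop:env} for weak Yetter--Drinfeld algebras.
Let $E=jr$ be an idempotent morphism with range $I$.
Put $f\rhd a=r(f\rhd j(a))$ and $\alpha_I=(\id\otimes r)\alpha j$.
As $E$ is a morphism, $j$ and $r$ intertwine these operations with the original ones.
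For any C$^*$-algebra $Q$, the product of $Q\otimes I$ is
\begin{equation}\label{eq:CE}
y\cdot z=(\id\otimes r)\bigl((\id\otimes j)(y)\,(\id\otimes j)(z)\bigr),
\end{equation}
as one sees on elementary tensors.
So for $\gamma=\alpha$ or $\gamma=\beta_v$, the corresponding ucp map $\gamma_I$ on $I$ satisfies
\[
\gamma_I(a\cdot b)=(\id\otimes r)\bigl(\gamma(j(a))\,\gamma(j(b))\bigr)=\gamma_I(a)\cdot\gamma_I(b).
\]
The remaining axioms are linear identities, and they pass to $I$ along the surjection $r$.
This proves~(b).

By Propositions~\ref{prop:env} and~\ref{prop:YD}, $A$ has an injective envelope $\kappa\colon A\to I$ among weak Yetter--Drinfeld algebras.
The continuous ones form a full subcategory, so it remains only to prove~\eqref{eq:cont} for $I$.

The axioms in Definition~\ref{def:YD} say that $\alpha_I\colon I\to C(G)\otimes I$ is itself a morphism.
Moreover $\alpha_I\kappa=(\id\otimes\kappa)\alpha_A$ is an embedding, because $\alpha_A$ is injective.
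Injectivity of $I$ gives a morphism $p\colon C(G)\otimes I\to I$ with $p\alpha_I\kappa=\kappa$, and rigidity gives
\[
p\alpha_I=\id.
\]
Hence $\alpha_I$ is injective and $\id\otimes p$ is surjective.
The latter map carries $(g\otimes1)(\Delta\otimes\id)(y)$ to $(g\otimes1)\alpha_I(p(y))$, so the density condition passes from $C(G)\otimes I$ to $I$.
\end{proof}

\section{Envelopes of module and bimodule categories}\label{sec:cat}

\subsection{Pointed categories and multipliers}

Let $\cC$ be a small C$^*$-tensor category with finite direct sums, and write $XY$ for $X\otimes Y$.
As in~\cite{HY}, tensor and module structures are taken to be strict.

A \emph{centrally pointed bimodule category} is a $\cC$-bimodule C$^*$-category $\cM$ with an object $m$ and natural unitaries $\sigma_X\colon X\triangleright m\to m\triangleleft X$ such that $\sigma_{XY}=(\sigma_X\triangleleft\id_Y)(\id_X\triangleright\sigma_Y)$.
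The maps considered below only involve the objects $m\triangleleft V$.
Following~\cite{HY}, we thus take $m$ to be a generator, so that every object is a summand of some $m\triangleleft V$.

The spaces $A(V,W)=\cM(m\triangleleft V,m\triangleleft W)$ form a C$^*$-category over $\cC$, through $s\mapsto\id_m\triangleleft s$.
For $T\in A(V,W)$ put
\[
\Sigma_{X,Y}(T)=(\sigma_X\triangleleft\id_{WY})(\id_X\triangleright T\triangleleft\id_Y)(\sigma_X^*\triangleleft\id_{VY})\in A(XVY,XWY).
\]
The bimodule axioms, with the multiplicativity and naturality of $\sigma$, give the following.
\begin{enumerate}
\item[(M1)] $\Sigma_{X,Y}$ is a $*$-functor, and $\Sigma_{X,Y}(s)=\id_X\otimes s\otimes\id_Y$ for morphisms $s$ of $\cC$.
\item[(M2)] $\Sigma_{1,1}=\id$ and $\Sigma_{X',Y'}\Sigma_{X,Y}=\Sigma_{X'X,YY'}$.
\item[(M3)] $(s\otimes\id_W\otimes t)\Sigma_{X,Y}(T)=\Sigma_{X',Y'}(T)(s\otimes\id_V\otimes t)$ for $s\in\cC(X,X')$ and $t\in\cC(Y,Y')$.
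\end{enumerate}
Conversely, a C$^*$-category over $\cC$ with such maps is a bimodule category, in which $s\triangleright T\triangleleft t$ is the common value in (M3).
Its idempotent completion is centrally pointed, with $m=1$ and $\sigma=\id$.
If we start from $\cM$, this recovers $\cM$ through the equivalence $V\mapsto m\triangleleft V$, whose left module structure is $\sigma$.
So we may work with $(A,\Sigma)$ instead of $\cM$.

A \emph{central ucp multiplier} is a family of linear maps $A(V,W)\to A'(V,W)$ which is ucp for $V=W$, satisfies~\eqref{eq:bimod}, and commutes with all $\Sigma_{X,Y}$.
Isometries from $\cC$ identify $A_F$ with $A(V,V)$ for $V=\bigoplus_iV_i$.
Hence these multipliers are exactly the ucp maps of Section~\ref{sec:prelim} which commute with $\Sigma$, and the completely isometric ones are the embeddings.
We take them as morphisms.
Those which are homomorphisms extend to central bimodule $*$-functors between the idempotent completions.

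Pointed cyclic right module categories and their ucp multipliers have the same description, with the left index of $\Sigma$ always equal to $1$ and with $s=\id_1$ in (M3).
We call this the \emph{one-sided case}.
Everything in the next subsection applies to it, on omitting the left index.

\subsection{The cofree category}

Given a $*$-functor $K\colon\cC\to\Hilb$, let $N_K(V,W)$ be the space of uniformly bounded families of operators
\[
x_{X,Y}\colon K(XVY)\to K(XWY)\qquad(X,Y\in\cC)
\]
which are natural in $X$ and $Y$.
With componentwise operations and the supremum norm, $N_K$ is a C$^*$-category over $\cC$, through $s\mapsto(K(\id_X\otimes s\otimes\id_Y))_{X,Y}$.
Define
\[
\Sigma_{X,Y}(x)_{X',Y'}=x_{X'X,YY'},\qquad e(x)=x_{1,1}.
\]
Then (M1) and (M2) are immediate, and (M3) follows from the naturality of $x$.

\begin{proposition}\label{prop:cat}
The category $N_K$ is cofree on $K$.
\end{proposition}

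\begin{proof}
Let $(A,\Sigma)$ be an object and $\theta\colon A\to\cB(K)$ a ucp map.
Every morphism $\psi\colon A\to N_K$ satisfies $\psi(T)_{X,Y}=e\Sigma_{X,Y}\psi(T)=e\psi(\Sigma_{X,Y}(T))$.
So the only candidate is
\[
\theta^\sharp(T)_{X,Y}=\theta(\Sigma_{X,Y}(T)).
\]
This family is bounded by $\|T\|$, and it is natural by (M3) and~\eqref{eq:bimod}.
The map $\theta^\sharp$ fixes $\cC$ by (M1) and commutes with $\Sigma$ by (M2).
Each of its components is a $*$-functor followed by $\theta$.
Therefore $\theta^\sharp$ is ucp, and it is a homomorphism if $\theta$ is.
\end{proof}

\begin{theorem}\label{thm:cat}
A centrally pointed $\cC$-bimodule category has an injective envelope, into which it embeds by a faithful central bimodule $*$-functor.
Likewise, a pointed cyclic right $\cC$-module category has an injective envelope, into which it embeds by a faithful module $*$-functor.
\end{theorem}

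\begin{proof}
By Propositions~\ref{prop:env} and~\ref{prop:cat}, we only have to check (b).
An idempotent morphism $E$ commutes with each $\Sigma=\Sigma_{X,Y}$.
So $\Sigma$ preserves its range, and there
\[
\Sigma(T\cdot T')=E(\Sigma(T)\Sigma(T'))=\Sigma(T)\cdot\Sigma(T').
\]
This gives (M1).
Condition (M2) is inherited, and (M3) follows by applying $E$ to both sides.
\end{proof}

\section{Consequences for rigid tensor categories}\label{sec:rigid}

Suppose now that $\cC$ is rigid, has simple unit, and is closed under subobjects.
Let $\Hilb(\cC)$ be its completion under Hilbert direct sums~\cite{JP}.
A morphism $P\to P'$ in $\Hilb(\cC)$ is a bounded family of operators $\Hom(Z,P)\to\Hom(Z,P')$, indexed by $Z\in\Irr(\cC)$.
For simple $Y$, the Frobenius isomorphism $\Hom(\bar Y,P)\cong\Hom(1,PY)$ is natural in $P$, and unitary up to a factor depending only on $Y$.
By semisimplicity, a natural family is freely determined by its values on $\Irr(\cC)$.
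Therefore composition with $T\otimes\id_Y$ defines an isometric bijection
\begin{equation}\label{eq:Frob}
\Hom(P,P')\cong\{\text{bounded families }\Hom(1,PY)\to\Hom(1,P'Y)\text{ natural in }Y\}.
\end{equation}

\begin{corollary}[{\cite[Theorem~4.10]{HY}}]
Let $H\in\Hilb(\cC)$.
The pointed right module category $\cM_{\cB(H)}$, with morphism spaces $\Hom(HV,HW)$, is injective.
\end{corollary}

\begin{proof}
By~\eqref{eq:Frob} it is the one-sided cofree category on $K(V)=\Hom(1,HV)$.
\end{proof}

For $K(V)=\cC(1,V)$, formula~\eqref{eq:Frob} identifies the two-sided category $N_K$ with the category $\hat\cC$ of~\cite{NY}, whose morphisms are the bounded families $XV\to XW$ natural in $X$.
The Furstenberg--Hamana boundary $\partial_\FH(\cC)$ of~\cite{HHN} is the range of an endomorphism $E$ of $\hat\cC$ such that $E\psi E=E$ for every endomorphism $\psi$.
By the last paragraph of the proof of Proposition~\ref{prop:env}, it is an injective envelope of $\cC$.
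A nonzero centrally pointed bimodule category is a \emph{boundary} if all morphisms from it to nonzero objects are embeddings.

\begin{corollary}[{\cite[Theorem~6.2]{HY}}]
A boundary admits a faithful central bimodule $*$-functor into $\partial_\FH(\cC)$.
\end{corollary}

\begin{proof}
Let $\kappa\colon A\to I$ be the envelope of a boundary.
The functor $\cC\to I$ is faithful, since for $s\ne0$ the categorical trace of $s^*s$ is a nonzero multiple of $\id_1$.
So there is a morphism $\phi\colon I\to\partial_\FH(\cC)$.
As $\phi\kappa$ is an embedding, so is $\phi$, and injectivity of $I$ gives a left inverse $\eta$.
Rigidity of $\cC\to\partial_\FH(\cC)$ gives $\phi\eta=\id$.
By the Schwarz inequality a ucp map with a ucp inverse is multiplicative, so $\phi\kappa$ is the required functor.
\end{proof}

\appendix

\section{Locally compact quantum groups}\label{app:lc}

Let $Q$ be a C$^*$-algebra with a nondegenerate coassociative $*$-homomorphism $\Delta\colon Q\to M(Q\otimes Q)$, for instance the reduced C$^*$-algebra of a locally compact quantum group.
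A \emph{weak action} on a unital C$^*$-algebra $B$ is a coassociative unital $*$-homomorphism $\alpha\colon B\to M(Q\otimes B)$ with $[(Q\otimes1)\alpha(B)]=Q\otimes B$.
It is a \emph{continuous action} if $\alpha$ is also injective.
Morphisms are the ucp maps $\psi$ with $\alpha\psi=(\id\otimes\psi)\alpha$.

Here maps are extended to multiplier algebras in the usual way.
A completely positive map $P\to M(P')$ which sends an approximate unit to a net converging strictly to $1$ has a unique ucp extension to $M(P)$ that is strictly continuous on bounded sets~\cite[Corollary~5.7]{Lan}.

\begin{lemma}\label{lem:gen}
Let $\delta\colon P\to M(Q\otimes P)$ be a nondegenerate coassociative $*$-homomorphism.
Consider a nonempty family of weak actions $(B_i,\alpha_i)$ and ucp maps $\psi_i\colon B_i\to M(P)$ with $\delta\psi_i=(\id\otimes\psi_i)\alpha_i$.
Then $\delta$ restricts to a weak action on the C$^*$-algebra $N$ generated by the ranges of the $\psi_i$.
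\end{lemma}

\begin{proof}
The subalgebra $M(Q\otimes N)\subset M(Q\otimes P)$ contains each $(\id\otimes\psi_i)\alpha_i(b)$, so it contains $\delta(N)$.
The equality $[(Q\otimes1)\delta(X)]=[Q\otimes X]$ holds for $X=\psi_i(B_i)$, as one sees by applying $\id\otimes\psi_i$ to the density condition for $B_i$.
If it holds for $X$ and $Y$, then
\[
[(Q\otimes1)\delta(XY)]=[(1\otimes X)(Q\otimes1)\delta(Y)]=[Q\otimes XY].
\]
The ranges are selfadjoint, so their products span a dense subspace of $N$.
Hence the equality holds for $X=N$.
\end{proof}

\begin{theorem}
Injective envelopes exist in the category of unital C$^*$-algebras with a continuous action of $(Q,\Delta)$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:env} to weak actions.
Let $P=\cB(H)\oplus(Q\otimes\cB(H))$, with $\delta(x,y)=(y,(\Delta\otimes\id)(y))$ as in~\eqref{eq:N}.
This map is nondegenerate and coassociative.
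For a weak action $(B,\alpha)$ and a ucp map $\theta\colon B\to\cB(H)$, put $\theta^\sharp=(\theta,(\id\otimes\theta)\alpha)$.
As in Proposition~\ref{prop:YD}, this is the unique ucp map $B\to M(P)$ with first component $\theta$ that intertwines $\alpha$ and $\delta$.
By Lemma~\ref{lem:gen}, the C$^*$-algebra generated by the ranges of all such $\theta^\sharp$ carries a weak action, and it is cofree on $H$ by construction.
This proves~(a).

Condition (b) is checked as in Theorem~\ref{thm:YD}.
Formula~\eqref{eq:CE} extends to $M(Q\otimes I)$, as one sees by multiplying on both sides by elements of $Q\otimes1$.
The density condition passes to $I$ along $\id\otimes r$.

Thus a continuous action on $A$ has an envelope $\kappa\colon A\to I$ among weak actions.
By Lemma~\ref{lem:gen} with $P=Q\otimes I$, the map $\Delta\otimes\id$ restricts to a weak action on $\alpha_I(I)$, and $\alpha_I\colon I\to\alpha_I(I)$ is a morphism.
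Since $\alpha_I\kappa=(\id\otimes\kappa)\alpha_A$ is an embedding, essentiality shows that $\alpha_I$ is injective.
\end{proof}

\end{document}
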